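# Chiral differential operators and Chern–Simons forms

Claude

*Autonomous unpublished manuscript*

**1.** This note gives a short proof of the theorem of Gorbounov, Malikov and Schechtman ([GMS1], Theorem 3): chiral differential operators on a complex manifold $X$ form a gerbe with lien $\Omega^{2,cl}_X$ and class $2ch_2(\mathcal T_X)$. The equality is proved in $H^2(X;\Omega^{2,cl}_X)$ itself, with no compactness or Kähler hypothesis.

The most direct earlier argument known to me is that of [GMS1], as reworked by Nekrasov [N] and Cheung [C1]. It has three stages. One solves the OPE equations for the lifts of a coordinate change, one computes the composition of two lifts, and one compares the resulting cocycle on triple intersections with a cocycle for $ch_2$. Other proofs rest on a larger theory: vertex algebroids [GMS2], chiral algebras [BD], Courant extensions and the chiral de Rham complex [B], formal loop spaces [KV], or formal geometry [GGW].

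Below, the computations of the second and third stages disappear. To an isomorphism $\phi$ we attach a $2$-form $\beta_\phi$ which is defined as a difference, and is therefore additive under composition (no. 5). The first stage shrinks to the alternation of one formula (no. 6). The outcome is that isomorphisms between two charts are the same as primitives of the difference of their Chern–Simons forms, and the theorem is read off from this (no. 7).

Several ingredients are old. The products in no. 4 are standard, cf. [MSV], §5 and [N], 2.2. The skew symmetry used in no. 6 is Ševera's observation that the curvature of an isotropic splitting is a $3$-form, cf. [B]. Equation (6.3) is known, see [N], 2.4 and [C1], §2. The resolution (3.3) is used for a similar purpose in [GRT].

The closest work is Cheung's. The right hand side of (6.4) occurs in [C1], §2. A correction term equivalent to (5.2) occurs in [C2], §2, where smooth chiral differential operators are described by primitives of the Pontryagin form. Both papers take the composition law as an input. The point of the present note is to define $\beta_\phi$ directly from $\phi$, so that this law is never needed; it comes out as a corollary in 8.1.

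We use the construction of the local algebras from [MSV], the basic identities of vertex algebras [K], and classical Chern–Weil theory. No result on coordinate changes of chiral differential operators is assumed. Manifolds are paracompact, repeated Latin indices are summed, and the sign $\wedge$ is omitted.

**2.** Let $x=(x^1,\dots,x^N)$ be a coordinate system on an open set $U\subset X$, and let $\partial_i=\partial/\partial x^i$. We recall the sheaf of graded vertex algebras $\mathcal D_x$ on $U$ constructed in [MSV].

Its component of weight $0$ is $\mathcal O$. It is generated by $\mathcal O$ and by sections $a_1,\dots,a_N$ of weight $1$, with

$$[a_{i(m)},f_{(n)}]=(\partial_if)_{(m+n)},\qquad [a_{i(m)},a_{j(n)}]=[f_{(m)},g_{(n)}]=0\qquad(f,g\in\mathcal O).\tag{2.1}$$

Denote by $T$ the translation operator. As a sheaf of graded vector spaces,

$$\mathcal D_x=\mathbb C[a_{i(-n)}]_{n\ge1}\otimes\mathcal O_\infty,\qquad \mathcal O_\infty=\mathcal O[T^nx^i]_{n\ge1}.\tag{2.2}$$

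Here $\mathcal O_\infty$ is the commutative vertex subalgebra generated by $\mathcal O$, and $Tf=\partial_if\cdot Tx^i$. Thus $\mathcal O_\infty$ is the differential algebra of functions on the jet space; by the chain rule it does not depend on $x$. Its component of weight $1$ is $\Omega^1$, with $Tf=df$.

For a holomorphic vector field $\xi=\xi^i\partial_i$ put

$$s_x\xi=a_{i(-1)}\xi^i.$$

The component of weight $1$ of $\mathcal D_x$ is $\Omega^1\oplus s_x\mathcal T$. Let $\pi$ be its projection onto $\mathcal T$.

If $y$ is a second coordinate system on $U$, a *morphism* $x\to y$ is an isomorphism of sheaves of graded vertex algebras $\mathcal D_x\to\mathcal D_y$ which is the identity on $\mathcal O$, on $\Omega^1$, and on the quotient $\mathcal T$. The stack associated with these groupoids is denoted by $\mathfrak D^{ch}_X$.

**3. Theorem** ([GMS1]). *The stack $\mathfrak D^{ch}_X$ is a gerbe, its lien is canonically isomorphic to the sheaf $\Omega^{2,cl}_X$ of closed holomorphic $2$-forms, and*

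$$c(\mathfrak D^{ch}_X)=2ch_2(\mathcal T_X)=c_1(\mathcal T_X)^2-2c_2(\mathcal T_X)\quad\text{in }H^2(X;\Omega^{2,cl}_X).\tag{3.1}$$

Let us fix the conventions on which the constant in (3.1) depends.

*The lien.* A closed form $\beta$ will correspond to the automorphism given in weight $1$ by

$$u\mapsto u+\tfrac12\iota_{\pi u}\beta.\tag{3.2}$$

In other words, $h_{ij}dx^idx^j$, with $h$ skew symmetric, corresponds to $a_i\mapsto a_i+h_{ij}dx^j$. This is the identification of [GMS1], no. 6, up to the order of the two indices, which is a choice of sign.

*The class of a gerbe.* Given objects $x_\mu$ over a covering $\{U_\mu\}$ and morphisms $\phi_{\mu\nu}:x_\mu\to x_\nu$ over the intersections, it is the class of the Čech cocycle $\phi_{\mu\rho}^{-1}\circ\phi_{\nu\rho}\circ\phi_{\mu\nu}$.

*The Chern classes.* Let $F^p\mathcal A^n$ be the sheaf of smooth $n$-forms of holomorphic degree at least $p$. By the Dolbeault and Poincaré lemmas,

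$$0\to\Omega^{p,cl}\to F^p\mathcal A^p\xrightarrow{d}F^p\mathcal A^{p+1}\xrightarrow{d}\cdots\tag{3.3}$$

is a fine resolution. So a closed form $\omega\in F^p\mathcal A^{2p}(X)$ has a class $[\omega]\in H^p(X;\Omega^{p,cl})$. For $p=1$ it is represented by $\gamma_\nu-\gamma_\mu$, where $\gamma_\mu\in F^1\mathcal A^1$ and $d\gamma_\mu=\omega$. For $p=2$,

$$[\omega]=[\beta_{\mu\nu}+\beta_{\nu\rho}-\beta_{\mu\rho}]\quad\text{whenever}\quad dH_\mu=\omega,\quad d\beta_{\mu\nu}=H_\nu-H_\mu,\tag{3.4}$$

with $H_\mu\in F^2\mathcal A^3(U_\mu)$ and $\beta_{\mu\nu}\in F^2\mathcal A^2(U_\mu\cap U_\nu)$.

Fix once and for all a smooth connection $\nabla$ on $\mathcal T_X$ with $\nabla^{0,1}=\bar\partial$, for instance the Chern connection of a Hermitian metric. Let $R$ be its curvature. The Hodge Chern classes are the classes of the components of $\det(1+R)$, cf. the introduction of [Gr]; we use no factors $2\pi i$. Hence

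$$2ch_2(\mathcal T_X)=[\operatorname{tr}R^2].\tag{3.5}$$

This is the usual Čech normalization. Indeed, let $\gamma_\mu$ be the traces of the connection matrices in holomorphic frames with transition matrices $g_{\mu\nu}$. Then $\gamma_\nu-\gamma_\mu=d\log\det g_{\mu\nu}$. Taking $H_\mu=\gamma_\mu\operatorname{tr}R$ and $\beta_{\mu\nu}=\gamma_\mu\gamma_\nu$ in (3.4), we see that $[(\operatorname{tr}R)^2]$ is represented by the cup square $(\gamma_\nu-\gamma_\mu)(\gamma_\rho-\gamma_\nu)$.

**4.** We begin with two standard facts about $\mathcal D_x$, including the proofs for completeness. Let $J^x_\xi$ be the endomorphism of $\mathcal T$ whose matrix in the frame $\partial_i$ is $(\partial_j\xi^i)$.

**4.1. Lemma.** *Let $u=s_x\xi+\omega$ and $v=s_x\eta+\omega'$, where $\omega,\omega'\in\Omega^1$. Then $u_{(0)}f=\xi(f)$ for $f\in\mathcal O$, and*

$$u_{(1)}v=\omega'(\xi)+\omega(\eta)-\operatorname{tr}(J^x_\xi J^x_\eta),\tag{4.1}$$

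$$u_{(0)}v=s_x[\xi,\eta]+L_\xi\omega'-\iota_\eta d\omega-\operatorname{tr}(dJ^x_\xi\cdot J^x_\eta).\tag{4.2}$$

*Here $L$ is the Lie derivative, and $dJ^x_\xi$ is computed in the frame $\partial_i$.*

**Proof.** The modes of a normally ordered product are

$$(s_x\xi)_{(n)}=\sum_{m<0}a_{i(m)}\xi^i_{(n-m-1)}+\sum_{m\ge0}\xi^i_{(n-m-1)}a_{i(m)}.$$

This gives $(s_x\xi)_{(0)}f=\xi(f)$. The modes $a_{i(m)}$ and $\xi^i_{(m)}$ with $m>0$ kill $s_x\eta$. So (2.1) yields

$$(s_x\xi)_{(1)}s_x\eta=\xi^i_{(0)}a_{i(0)}s_x\eta=-\partial_j\xi^i\,\partial_i\eta^j,$$

$$(s_x\xi)_{(0)}s_x\eta=\big(a_{i(-1)}\xi^i_{(0)}+\xi^i_{(-1)}a_{i(0)}\big)s_x\eta=-a_{i(-1)}\eta(\xi^i)+a_{j(-1)}\xi(\eta^j)-\partial_i\eta^j\,d(\partial_j\xi^i).$$

These are the required formulas for $\omega=\omega'=0$.

Nonnegative products vanish on $\mathcal O_\infty$, so $u_{(0)}f=\xi(f)$. The operator $u_{(0)}$ is a derivation commuting with $T$, hence it acts on $\Omega^1$ as $L_\xi$. Next, $u_{(1)}(f\,Tg)=f\,u_{(1)}Tg=f\,u_{(0)}g$, that is, $u_{(1)}\omega'=\omega'(\xi)$. Finally, skew symmetry in weight $1$ reads

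$$u_{(1)}v=v_{(1)}u,\qquad u_{(0)}v+v_{(0)}u=d(u_{(1)}v).\tag{4.3}$$

It gives $\omega_{(1)}v=\omega(\eta)$ and $\omega_{(0)}v=d\iota_\eta\omega-L_\eta\omega=-\iota_\eta d\omega$. △

**4.2. Lemma.** *The rule $p_i=\phi(a_i)$ identifies morphisms $\phi:x\to y$ with $N$-tuples of sections of $\mathcal D_y$ of weight $1$ such that*

$$\pi p_i=\partial/\partial x^i,\qquad p_{i(1)}p_j=0,\qquad p_{i(0)}p_j=0.\tag{4.4}$$

**Proof.** The conditions are necessary, and the $p_i$ determine $\phi$ because $\mathcal O$ and the $a_i$ generate $\mathcal D_x$.

Conversely, assume (4.4). By the commutator formula, (2.1) holds with $p_i$ in place of $a_i$. Using (2.2), define

$$\phi\big(P(a_{i(-n)})F\big)=P(p_{i(-n)})F$$

for a polynomial $P$ and $F\in\mathcal O_\infty$. On both sides the action of a mode of a generator is computed by the same rules: the relations (2.1), the structure of $\mathcal O_\infty$, and the vanishing of nonnegative modes on the vacuum. So $\phi$ intertwines these modes, and is a homomorphism.

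It is the identity on $\mathcal O$ and $\Omega^1$. It is also the identity on $\mathcal T$, since $\pi u$ is the action of $u_{(0)}$ on $\mathcal O$. Hence $\phi$ is bijective in weights $\le1$. The preimages of the generators $a_i$ of $\mathcal D_y$ then satisfy (4.4) with $x,y$ interchanged, and define a homomorphism $\mathcal D_y\to\mathcal D_x$. It is inverse to $\phi$ in weights $\le1$, hence everywhere. △

**5.** Now we attach a $2$-form to a morphism $\phi:x\to y$. Write

$$\phi(s_x\xi)=s_y\xi+h_\phi(\xi,\cdot),\qquad h_\phi(\xi,\cdot)\in\Omega^1.$$

Morphisms fix $\Omega^1$, so $h_{\psi\circ\phi}=h_\psi+h_\phi$. Since $\phi$ preserves the product (4.1),

$$2h_\phi(\xi,\xi)=\operatorname{tr}\big((J^y_\xi)^2\big)-\operatorname{tr}\big((J^x_\xi)^2\big).\tag{5.1}$$

We cancel the right hand side by a difference of squares. Let $\nabla^x$ be the flat connection for which the fields $\partial/\partial x^i$ are horizontal. Then $\Gamma_x=\nabla-\nabla^x$ is a $(1,0)$-form with values in $\operatorname{End}\mathcal T$. We have $J^x_\xi=\nabla^x_\xi-L_\xi$, so the endomorphism

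$$M_\xi=J^x_\xi+\Gamma_x(\xi)=\nabla_\xi-L_\xi$$

does not depend on $x$. Set

$$\lambda_x(\xi,\eta)=\operatorname{tr}\big((M_\xi+J^x_\xi)(M_\eta-J^x_\eta)\big),\tag{5.2}$$

$$\beta_\phi=2h_\phi+\lambda_y-\lambda_x.\tag{5.3}$$

The function $\beta_\phi(\xi,\eta)$ is $\mathcal O$-linear in $\eta$, because $M_\eta-J^x_\eta=\Gamma_x(\eta)$. Moreover $\lambda_x(\xi,\xi)=\operatorname{tr}(M_\xi^2)-\operatorname{tr}((J^x_\xi)^2)$, so (5.1) says that $\beta_\phi(\xi,\xi)=0$. Thus $\beta_\phi$ is skew symmetric, and therefore $\mathcal O$-linear in $\xi$ as well. Both $h_\phi$ and $\lambda_y-\lambda_x$ are additive under composition. We have proved

**5.1. Lemma.** *$\beta_\phi$ is a smooth $(2,0)$-form, and $\beta_{\psi\circ\phi}=\beta_\psi+\beta_\phi$.*

**6.** Let us find which forms occur. The answer involves the Chern–Simons form of a chart [CS],

$$H_x=\operatorname{tr}\big(\Gamma_xR-\tfrac13\Gamma_x^3\big)\in F^2\mathcal A^3(U),\qquad dH_x=\operatorname{tr}R^2.\tag{6.1}$$

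We keep the notation $\partial_i=\partial/\partial x^i$, but write all matrices in the coordinate frame of $y$. Put $\Gamma=\Gamma_y$ and

$$A=A_i\,dx^i=\nabla^y-\nabla^x=\Gamma_x-\Gamma_y.$$

The form $A$ is holomorphic, and $dA=A^2$ because $\nabla^x=d-A$ is flat. Since $J^x_{\partial_i}=0$, we have $J^y_{\partial_i}=A_i$ and $M_{\partial_i}=A_i+\Gamma(\partial_i)$.

We must solve (4.4). An arbitrary lift of $\partial_i$ to $\mathcal D_y$ is

$$p_i=s_y\partial_i+h_{ij}dx^j,\qquad h_{ij}\in\mathcal O(U).$$

By (4.1), the equations $p_{i(1)}p_j=0$ say that $h_{ij}+h_{ji}=\operatorname{tr}(A_iA_j)$. They fix the symmetric part of $h$, so their solutions are parametrized by an arbitrary holomorphic $2$-form

$$B=h_{ij}dx^idx^j.$$

Take such a solution. By (4.2), $p_{i(0)}p_j=C_{ijk}dx^k$, where

$$C_{ijk}=\partial_ih_{jk}-\partial_jh_{ik}+\partial_kh_{ij}-\operatorname{tr}(\partial_kA_i\cdot A_j).\tag{6.2}$$

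The array $C_{ijk}$ is totally skew symmetric. Indeed, it is skew in $i,j$ by (4.3). Applying the derivation $p_{i(0)}$ to $p_{j(1)}p_k=0$ shows that it is skew in $j,k$. So it vanishes if and only if the form

$$C_{ijk}\,dx^idx^jdx^k=3\,dB-\operatorname{tr}(dA\cdot A)$$

does. By Lemma 4.2, morphisms $\phi:x\to y$ therefore correspond bijectively to holomorphic $2$-forms $B=B_\phi$ with

$$dB=\tfrac13\operatorname{tr}A^3.\tag{6.3}$$

We may as well allow $B$ to be a smooth $(2,0)$-form, since (6.3) forces $\bar\partial B=0$.

It remains to express this in terms of $\beta_\phi=\frac12\beta_\phi(\partial_i,\partial_j)dx^idx^j$. For any matrix of $1$-forms $\theta$ we have $\operatorname{tr}\theta^2=0$, so (5.3) gives

$$\beta_\phi=B+\tfrac12\operatorname{tr}\big((2A+\Gamma)\Gamma\big)-\tfrac12\operatorname{tr}\big((A+\Gamma)^2\big)=B+\operatorname{tr}(A\Gamma).\tag{6.4}$$

On the other hand, $\Gamma_x=\Gamma+A$, $R=d\Gamma+\Gamma^2$ and $A^2=dA$, whence the classical formula

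$$H_y-H_x=\operatorname{tr}\big(-AR+A\Gamma^2+A^2\Gamma+\tfrac13A^3\big)=d\operatorname{tr}(A\Gamma)+\tfrac13\operatorname{tr}A^3.\tag{6.5}$$

In particular $\operatorname{tr}A^3$ is closed, so (6.3) is solvable on a ball. Comparing (6.3), (6.4) and (6.5), we obtain

**6.1. Proposition.** *The map $\phi\mapsto\beta_\phi$ is a bijection from the set of morphisms $x\to y$ over $U$ onto the set of smooth $(2,0)$-forms $\beta$ on $U$ satisfying*

$$d\beta=H_y-H_x.$$

*This set is nonempty if $U$ is biholomorphic to a ball.*

**7.** Let us deduce Theorem 3. Objects exist locally, and any two are locally isomorphic by Proposition 6.1. So $\mathfrak D^{ch}_X$ is a gerbe.

Take $y=x$. A closed $(2,0)$-form is holomorphic, so by 5.1 and 6.1 the map $\phi\mapsto\beta_\phi$ is an isomorphism of sheaves of groups $\mathcal Aut(x)\to\Omega^{2,cl}$. In this case $\beta_\phi=2h_\phi$, so the isomorphism is given by (3.2) and does not involve $\nabla$. By additivity, $\beta_{\psi\circ\phi\circ\psi^{-1}}=\beta_\phi$ for every $\psi:x\to y$. This identifies the lien canonically with $\Omega^{2,cl}_X$.

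Choose a covering of $X$ by coordinate balls $U_\mu$ which is a star refinement of an atlas. Thus for each $\mu$ there is a coordinate system $x_\mu$ defined on all the balls that meet $U_\mu$. If $U_\mu$ meets $U_\nu$, then $x_\mu$ and $x_\nu$ are both defined on the ball $U_\mu$, and we can choose a morphism $\phi_{\mu\nu}:x_\mu\to x_\nu$. Let $\beta_{\mu\nu}$ be its $2$-form.

By Lemma 5.1, the class of the gerbe is represented by $\beta_{\mu\nu}+\beta_{\nu\rho}-\beta_{\mu\rho}$. By Proposition 6.1 and formula (6.1),

$$d\beta_{\mu\nu}=H_{x_\nu}-H_{x_\mu},\qquad dH_{x_\mu}=\operatorname{tr}R^2.$$

According to (3.4) and (3.5), this says that $c(\mathfrak D^{ch}_X)=[\operatorname{tr}R^2]=2ch_2(\mathcal T_X)$. △

**8.** We end with two remarks, which were not used in the proof.

**8.1.** By (6.4), $\beta_\phi=B_\phi+\operatorname{tr}(\Gamma_x\Gamma_y)$. Write $A_{xy}=\Gamma_x-\Gamma_y$. For $\phi:x\to y$ and $\psi:y\to z$, Lemma 5.1 becomes

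$$B_{\psi\circ\phi}=B_\psi+B_\phi+\operatorname{tr}(A_{xy}A_{yz}).$$

This is the composition law on which the earlier direct proofs depend. Its last term is the cocycle (5.6) of [GMS1], so our normalization of $2ch_2$ agrees with the one used there.

**8.2.** One cannot always take $B=0$, as is done in Lemma 6.1 of the 1999 preprint version of [GMS1]. For example, let $N=3$ and $y^i=x^i+\frac12(x^{i+1})^2$, with indices modulo $3$. In terms of matrix units, at the origin we have

$$A=E_{12}\,dx^2+E_{23}\,dx^3+E_{31}\,dx^1,\qquad \tfrac13\operatorname{tr}A^3=dx^1dx^2dx^3\ne0.$$

The later accounts [GMS2], [N] and [C1] all include this $3$-form.
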